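\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\allowdisplaybreaks

\begin{document}

\baselineskip=17pt

\title{The ternary Goldbach problem with three independent progressions
and arbitrary residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The three primes theorem, proved by Vinogradov \cite{Vin} in 1937, was carried
over to arithmetic progressions by Zulauf \cite{Zul}. Given moduli $k_i$ and
residues $l_i$ with $(k_i,l_i)=1$, $i=1,2,3$, put
\[
\mathcal R_{\bk,\bl}(N)=\sum_{\substack{p_1+p_2+p_3=N\\ p_i\equiv l_i\ (\mathrm{mod}\ k_i)}}
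\log p_1\log p_2\log p_3,\qquad
\mathcal M_{\bk,\bl}(N)=\frac{N^2\,\mathfrak S_{\bk,\bl}(N)}{2\varphi(k_1)\varphi(k_2)\varphi(k_3)},
\]
where $\mathfrak S_{\bk,\bl}(N)$ is the singular series \eqref{sing}, and let
$\Delta_{\bk,\bl}(N)=\mathcal R_{\bk,\bl}(N)-\mathcal M_{\bk,\bl}(N)$.
As long as the moduli stay below a fixed power of $\cL=\log N$, the classical
method gives $\Delta_{\bk,\bl}(N)\ll N^2\cL^{-A}$ for every $A>0$.

\bigskip

For larger moduli one studies the mean value
\[
\mathcal E(H_1,H_2,H_3)=\sum_{\substack{k_i\le H_i\\ i=1,2,3}}\
\max_{l_1,l_2,l_3}|\Delta_{\bk,\bl}(N)| .
\]
Here and below a maximum over residues is taken over the reduced ones. The
analogue of the Bombieri--Vinogradov theorem would be the following statement,
conjectured by Tolev \cite{Tol-3} (see also Halupczok \cite{Hal-1}): for every
$A>0$ there is $B>0$ such that
\begin{equation}\label{conj}
\mathcal E(H_1,H_2,H_3)\ll N^2\cL^{-A}
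\end{equation}
whenever $H_1,H_2,H_3\le\sqrt N\cL^{-B}$.

\bigskip

Halupczok \cite{Hal-1} treated two moduli of this size and a third one bounded
by a power of $\cL$, with one of the two maxima placed between the summations.
The closest result to \eqref{conj} that we know is Tolev's theorem
\cite{Tol-3}: for a fixed $l_3$ and real weights $|\lambda(k)|\le1$,
\begin{equation}\label{tolev}
\sum_{k_1,k_2\le\sqrt N\cL^{-B}}\max_{l_1,l_2}
\Big|\sum_{\substack{k_3\le N^{1/3}\cL^{-B}\\ (k_3,l_3)=1}}
\lambda(k_3)\Delta_{\bk,\bl}(N)\Big|\ll N^2\cL^{-A}.
\end{equation}
For well-factorable $\lambda$, the exponential sum behind \eqref{tolev} was
estimated in longer ranges by Mikawa \cite{Mik} and Matom\"aki \cite{Mat}.
Since the sum over $k_3$ is inside the absolute value, bounds of this kind give
no asymptotic formula for an individual triple of moduli. The case
$H_1=H_2=H_3=N^\delta$ of \eqref{conj} is recorded as open in \cite{Tol-3}, the
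problem of three large moduli is raised again in \cite{Hal-2}, and we have found
no later solution for any $\delta>0$. Related work concerns a common modulus
(Salmensuu \cite{Sal}, Shao and Ter\"av\"ainen \cite{ST}), or one progression in
the binary problem for almost all even numbers (Akeno \cite{Ake}).

\bigskip

We prove \eqref{conj} in a region where all three moduli are powers of $N$, and
we bring the absolute value and the maximum over $l_3$ inside the last sum of
\eqref{tolev}.

\begin{theorem}
Let $A,\varepsilon>0$. There is $B=B(A,\varepsilon)>0$ such that the following
assertions hold for $H_1,H_2\le\sqrt N\cL^{-B}$.

{\rm(i)} If $H_3\le N^{1/3-\varepsilon}$ and $H_2^2H_3\le N\cL^{-B}$, then
\[
\mathcal E(H_1,H_2,H_3)\ll N^2\cL^{-A}.
\]

{\rm(ii)} If $H_3\le N^{1/3-\varepsilon}$, then
\begin{equation}\label{main}
\sum_{\substack{k_1\le H_1\\ k_2\le H_2}}\max_{l_2}\sum_{k_3\le H_3}
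\max_{l_1,l_3}|\Delta_{\bk,\bl}(N)|\ll N^2\cL^{-A}.
\end{equation}

{\rm(iii)} If a reduced residue $l_3=l_3(k_3)$ is prescribed arbitrarily for
each $k_3$ and the maximum over $l_3$ is omitted, then \eqref{main} holds for
$H_3\le N^{1/3}\cL^{-B}$.
\end{theorem}

Thus \eqref{conj} is true for
\[
H_1=\sqrt N\cL^{-B},\qquad H_2=N^{1/3},\qquad H_3=N^{1/3-\varepsilon},
\]
and in particular for $H_1=H_2=H_3=N^\delta$ with any $\delta<1/3$. Part (iii)
contains \eqref{tolev}. We do not reach the whole range of the conjecture. The
exponent $1/3$ limits both of the propositions below, and the condition on
$H_2^2H_3$ comes from the large sieve for the moduli $k_2k_3$.

\bigskip

The main difficulty is that the worst residue $l_3$ may change with $k_1$ and
$k_2$, so that a saving of a power of $\cL$ on average over $k_1,k_2$, for each
$l_3$ separately, is not enough. Proposition~\ref{P2} overcomes this for an
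arbitrary bounded function in place of the third prime. Its starting point is a
box norm of Gowers type. Averaging such norms over their directions is in the
spirit of \cite{Tol-3} and of the concatenation theorems of Tao and Ziegler
\cite{TZ}. The arithmetic input is Proposition~\ref{P1}, a
Bombieri--Vinogradov theorem for exponential sums in which the frequency may
depend on the modulus. Shao and Ter\"av\"ainen \cite{ST} have such a theorem, for
all nilsequences, with exponent $1/4$; their exponent $1/3$ requires a fixed
frequency. Other borrowed ideas are credited where they occur.

\bigskip

Throughout, $N$ is large and $C$ denotes an absolute constant, not always the
same. Implied constants may depend on $\varepsilon$ and on the exponents of
$\cL$ that we choose. We write $X\lesssim Y$ if $X\ll N^\kappa Y$ for every
fixed $\kappa>0$. The symbols $\mu,\tau,\Lambda$, $e(\alpha)$, $\|\alpha\|$,
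$(a,b)$ and $[a,b]$ have their usual meaning, $k\sim K$ means $K<k\le2K$, and
$m\equiv n\,(k)$ is a congruence modulo $k$. A starred sum runs over reduced
residues, $c_q(n)$ is Ramanujan's sum, and $\den\xi$ is the denominator of
$\xi\in\mathbb Q/\mathbb Z$. We put $\vartheta(n)=\log n$ for prime $n$ and
$\vartheta(n)=0$ otherwise, and $\widehat g(\theta)=\sum_m g(m)e(m\theta)$.
The large sieve, the Bombieri--Vinogradov theorem, Vaughan's identity and the
moments of $\tau$ are used in their standard forms \cite{IK}.

\bigskip

{\bf Proof of the Theorem:} There is no loss in taking $\varepsilon\le1/10$
and $A$ larger than a suitable absolute constant. Let
$H_3\le N^{1/3}\cL^{-B}$, and attach a triple $\bl$ of reduced residues to each
$\bk$ with $k_i\le H_i$. All three assertions follow if we show that
$\sum_{\bk}|\Delta_{\bk,\bl}(N)|\ll N^2\cL^{-A}$ under the two conditions
\begin{itemize}
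\item[(I)] $H_3\le N^{1/3-\varepsilon}$, or $l_3$ depends on $k_3$ only;
\item[(II)] $H_2^2H_3\le N\cL^{-B}$, or $l_2$ does not depend on $k_3$.
\end{itemize}

We first collect some local formulas. For $(k,l)=1$ and $r=\den\xi$, let
$\gamma_{k,l}(\xi)$ be the mean of $e(\xi n)$ over the reduced classes $n$
modulo $[k,r]$ with $n\equiv l\,(k)$. Then (see \cite[Section 2]{Hal-1})
\begin{equation}\label{sing}
\mathfrak S_{\bk,\bl}(N)=\sum_{\xi\in\mathbb Q/\mathbb Z}e(-N\xi)
\prod_{i=1}^3\gamma_{k_i,l_i}(\xi),\qquad
|\gamma_{k,l}(\xi)|\le\frac1{\varphi(\den k\xi)},
\end{equation}
and the Euler product gives
$\mathfrak S_{\bk,\bl}(N)\ll(k_1,k_2,k_3)\log\cL$. Splitting into classes
modulo $k\den k\xi$, we deduce from the Bombieri--Vinogradov theorem that
\begin{equation}\label{BV}
\sum_{k\le\sqrt N\cL^{-B}}\max_{\substack{l,\ x\le N\\ \den k\xi\le\cL^{A'}}}
\Big|\sum_{\substack{n\le x\\ n\equiv l\,(k)}}\vartheta(n)e(\xi n)
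-\frac{x\gamma_{k,l}(\xi)}{\varphi(k)}\Big|\ll N\cL^{-A'}
\end{equation}
for any $A'$, if $B$ is large in terms of $A'$.

\bigskip

Let $Q$ be a power of $\cL$. We compare $\vartheta$ with the familiar periodic
approximation (see Heath-Brown \cite{HB-1})
\[
\Lambda_Q(n)=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}c_q(n)
=\sum_{d\mid n,\ d\le Q}\lambda_d,\qquad \lambda_d\ll\cL .
\]
The mean value $m_{k,l}(\xi)$ of $\Lambda_Q(n)e(\xi n)$ over $n\equiv l\,(k)$
satisfies $|m_{k,l}(\xi)|\le Q$ and
\begin{equation}\label{mean}
m_{k,l}(\xi)=\frac{k}{\varphi(k)}\gamma_{k,l}(\xi)
+O\big(\tau(k)Q^{-1/10}(\den k\xi)^{-4/5}\big).
\end{equation}
Indeed, if $q=q_1q_2$ is squarefree and $q_1=(q,k)$, then
$c_q(n)=\mu(q_1)c_{q_2}(n)$ on the progression. Hence the mean of
$c_q(n)e(\xi n)$ has modulus at most $1$, and vanishes unless $q_2=\den k\xi$.
So at most $\tau(k)$ values of $q$ contribute, all dividing $kr$. The sum of
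$\mu(q)c_q(n)/\varphi(q)$ over all $q\mid kr$ is $kr/\varphi(kr)$ if
$(n,kr)=1$ and is zero otherwise. This gives the main term of \eqref{mean}, and
the terms $q>Q$ give the error.

\bigskip

For a function $F$ put
\[
\mathcal R_{\bk}[F]=\sum_{\substack{n_1+n_2+n_3=N\\ n_i\ge1,\ n_i\equiv l_i\,(k_i)}}
\vartheta(n_1)\vartheta(n_2)F(n_3).
\]
We use two propositions, whose proofs are given afterwards.

\begin{proposition}\label{P1}
Let $A'>0$ and $Q=\cL^{C'}$. If $C'$ and $B$ are large in terms of $A'$, then
\[
\sum_{k\le N^{1/3}\cL^{-B}}\max_l\,\max_{\alpha\in\mathbb R}
\Big|\sum_{\substack{n\le N\\ n\equiv l\,(k)}}
\big(\vartheta(n)-\Lambda_Q(n)\big)e(\alpha n)\Big|\ll N\cL^{-A'}.
\]
\end{proposition}

\begin{proposition}\label{P2}
There is an absolute constant $\nu\in(0,1]$ with the following property. Let $f$
be supported on $[1,N]$ with $|f|\le1$, and put
\[
\eta_k=\frac kN\max_l\,\max_{\alpha\in\mathbb R}
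\Big|\sum_{n\equiv l\,(k)}f(n)e(\alpha n)\Big|,\qquad
\delta=\cL^{-B}+\sum_{k\le H_3}\frac{\eta_k}k .
\]
If {\rm(I)} holds, then
$\sum_{\bk}(k_1,k_2)^{-2}|\mathcal R_{\bk}[f]|\ll N^2\cL^C\delta^\nu$.
\end{proposition}

Put $G=\lceil\cL^{2A}\rceil$ and $T=G^2$. We shall choose $Q$, then another
power $D_0$ of $\cL$, and finally $B$. A quantity is called negligible if its
absolute values, summed over $\bk$, give $O(N^2\cL^{-A})$.

In $\mathcal R_{\bk}[F]$ the variable $n_3$ lies in one class modulo
$[k_3,(k_1,k_2)]$, and for given $n_3$ the variable $n_1$ lies in one class
modulo $[k_1,k_2]$. Therefore both $\mathcal R_{\bk,\bl}(N)$ and
$\mathcal M_{\bk,\bl}(N)$ are $O(N^2\cL^3(k_1,k_2,k_3)/(k_1k_2k_3))$. The sum of
this bound over the triples violating
\begin{equation}\label{reg}
\tau(k_i)\le G,\qquad (k_i,k_j)\le G\quad(i\ne j)
\end{equation}
is $O(N^2\cL^7/G)$. So we may assume \eqref{reg}, and then
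\begin{equation}\label{triv}
\mathcal R_{\bk}[F]\ll\frac{GN\cL^2}{k_1k_2}
\sum_{n\le N,\ n\equiv l_3\,(k_3)}|F(n)|.
\end{equation}
By Shiu's theorem \cite{Shiu}, for each fixed $j\ge1$,
\begin{equation}\label{shiu}
\sum_{n\le x,\ n\equiv l\,(k)}\tau(n)^j\ll\frac xk\cL^{2^j}
\qquad\big((k,l)=1,\ k^2\le x\le N\big).
\end{equation}

Write $\vartheta-\Lambda_Q=C\cL Tf+f_0$ on $[1,N]$, where $f_0$ is the part
supported on $\tau(n)>T$ and $|f|\le1$. Take $j=\lceil3/\nu\rceil$. By
\eqref{shiu} with exponent $j+1$, the sum of $|f_0|$ over a reduced class modulo
$k\le H_3$ is $O(Nk^{-1}\cL^CT^{-j})$. Hence $\mathcal R_{\bk}[f_0]$ is
negligible by \eqref{triv}. The same bound and Proposition~\ref{P1}, with
$Q\ge G^{10}$ sufficiently large, show that $f$ has $\delta\ll\cL^CT^{-j}$.
By Proposition~\ref{P2} and \eqref{reg}, the total contribution of $C\cL Tf$ is
$O(N^2\cL^CG^2T^{1-j\nu})$. Thus
$\mathcal R_{\bk,\bl}(N)-\mathcal R_{\bk}[\Lambda_Q]$ is negligible.

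\bigskip

We now evaluate $\mathcal R_{\bk}[\Lambda_Q]$. Put $I_i=[(i-1)N/T,iN/T)$. If
$n_1\in I_i$, $n_2\in I_j$ and $i+j>T$, then $n_3\le N/T$, and these terms are
negligible by \eqref{triv} and \eqref{shiu}. In the other terms we expand the
restriction of $\Lambda_Q$ to $l_3$ modulo $k_3$ in its finite Fourier series.
This gives
\begin{equation}\label{four}
\frac1{k_3}\sum_{i+j\le T}\sum_\xi m_{k_3,l_3}(\xi)e(-N\xi)S_1(\xi)S_2(\xi),
\end{equation}
where
\[
S_1(\xi)=\sum_{\substack{n\in I_i\\ n\equiv l_1\,(k_1)}}\vartheta(n)e(\xi n),\qquad
S_2(\xi)=\sum_{\substack{n\in I_j\\ n\equiv l_2\,(k_2)}}\vartheta(n)e(\xi n).
\]
Only the points $\xi=\beta+c/d$ with $\den\beta\le Q$, $d\mid k_3$ and $(c,d)=1$
occur.

For $\den\xi\le QD_0$ we insert \eqref{BV} and \eqref{mean}, and then complete
the sum over $\xi$. The main term is $(1-1/T)\mathcal M_{\bk,\bl}(N)$, which
differs negligibly from $\mathcal M_{\bk,\bl}(N)$. The error from \eqref{BV} is
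negligible for large $B$. For $0<\sigma\le1$ and $\den\xi=r$ we have
\[
\sum_{k\le N}\frac{\tau(k)}k(\den k\xi)^{-\sigma}\ll\cL^2\tau(r)^2r^{-\sigma}.
\]
So by \eqref{sing} the other two errors, summed over $\bk$, are
\[
\ll N^2\cL^C\Big(Q^{-1/10}\sum_r\frac{\tau(r)^6}{r^{8/5}}
+\sum_{r>Q}\frac{\tau(r)^6}{r^{17/10}}\Big)\ll N^2\cL^CG^{-1}.
\]

\bigskip

If $\den\xi>QD_0$, then $d>D_0$. Fix $i,j,\beta$. By orthogonality and
\eqref{reg},
\[
\sum_{c\bmod k_3}|S_1(\beta+c/k_3)|^2\ll G\cL^2(N/k_1)^2 .
\]
We claim that for each $k_1$, with $k_2,k_3$ restricted by \eqref{reg},
\begin{equation}\label{W}
\mathcal W:=\sum_{k_2,k_3}\frac{k_2}{k_3N^2}\sum_{\substack{d\mid k_3\\ d>D_0}}\
\sumst_{c\bmod d}\Big|S_2\Big(\beta+\frac cd\Big)\Big|^2
\ll G^6\cL^C\big(D_0^{-1}+\cL^{-B}\big).
\end{equation}
By Cauchy's inequality the remaining part of \eqref{four}, summed over $\bk$, is
$O(N^2\cL^CT^2Q^3G\max\mathcal W^{1/2})$. So \eqref{W} finishes the proof once
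$D_0$ and $B$ are large.

Suppose that $l_2$ does not depend on $k_3$. The points $k_2c/d$ modulo $1$,
with $d\sim D$ and $(d,k_2)\le G$, have denominators at most $2D$ and
multiplicities at most $G^2$. The large sieve on the progression $l_2$ modulo
$k_2$ bounds the sum of $|S_2(\beta+c/d)|^2$ over these $c,d$ by
$O(G^2\cL^2(N/k_2+D^2)N/k_2)$. Hence the range $d\sim D$ contributes
$O(G^2\cL^C(D^{-1}+DH_2/N))$ to $\mathcal W$, which is sufficient.

Suppose instead that $H_2^2H_3\le N\cL^{-B}$, and let
$S(\xi)=\sum_{n\in I_j}\vartheta(n)e(\xi n)$. Detecting the congruence by
additive characters, we find that for every $l_2$
\[
k_2^2|S_2(\xi)|^2\le G\sum_{s\mid k_2}s\sumst_{b\bmod s}|S(\xi+b/s)|^2 .
\]
So the range $d\sim D$ contributes
\[
\ll\frac{G\cL^2}{DN^2}\sum_{s\le H_2,\ d\sim D}\ \sumst_{b,c}
\Big|S\Big(\beta+\frac bs+\frac cd\Big)\Big|^2,
\]
where $\tau(s),\tau(d),(s,d)\le G$. If $b/s+c/d$ has denominator $r$, then
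$sd=rt$ with an integer $t\le(s,d)^2$. Thus a given fraction arises from at most
$G^4$ pairs $s,d$, each with at most $G$ pairs $b,c$. The large sieve now gives
$O(G^6\cL^C(D^{-1}+H_2^2D/N))$. This proves \eqref{W}, and the Theorem follows
from the two propositions. \qed

\bigskip

{\bf Proof of Proposition \ref{P1}:} Let $U$ be a large power of $\cL$, let
$P=U^{61}$, and suppose that $Q\ge P^{20}$ and that $B$ is large; in particular
$\cL^B\ge P$. It suffices to obtain the bound $N\cL^CU^{-1/128}$. For each $k$
choose $l$ and $\alpha$ attaining the maxima, and put $Y=N/k$, $\theta=k\alpha$.
As in \cite{Sal}, we distinguish cases according to the approximations to
$\theta$.

If $\|q\theta\|\le P/Y$ for some $q\le P$, then $\alpha=\xi+\beta$ with
$\den k\xi\le P$ and $|\beta|\le P/N$. By periodicity of each $c_q$, the sum of
$\Lambda_Q(n)e(\xi n)$ over $n\le x$, $n\equiv l\,(k)$ is
$xm_{k,l}(\xi)/k+O(PQ^2)$. So \eqref{BV}, \eqref{mean} and partial summation
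show that such $k$ contribute $O(N\cL^2/P)$.

For any other $k$, Dirichlet's theorem gives a reduced fraction with
$|\theta-a/q|\le q^{-2}$ and $P<q\le Y/P$. We replace $\vartheta$ by $\Lambda$,
at a total cost $O(N^{5/6}\cL)$, and use Vaughan's identity with both parameters
equal to $N^{1/3}$. The type I sums, and also the sum with $\Lambda_Q$, are
\[
\ll\cL\sum_{d\le N^{2/3}}\min\Big(\frac Yd,\frac1{\|d\theta\|}\Big)
\ll\cL^2\Big(\frac Yq+N^{2/3}+q\Big)\ll\frac{Y\cL^2}P .
\]
After a dyadic dissection, and removal of the condition $mn\le N$ by Perron's
formula, it remains to bound $\sum_{k\sim K}|T_k|$, where
\[
T_k=\sum_{\substack{m\sim M,\ n\sim M'\\ mn\equiv l\,(k)}}a_mb_ne(\alpha mn),
\qquad M,M'\ge N^{1/3},\quad MM'\le N .
\]
The coefficients satisfy $|a_m|\le1$, $|b_n|\le\tau(n)$ and do not depend on
$k$. We put $a_m=0$ unless $m\sim M$.

\bigskip

Apply Cauchy's inequality in $n$ with a weight $w(n/M')$, where $w\ge0$ is a
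Schwartz function, $w\ge1$ on $[1,2]$, and the Fourier transform of $w$ is
supported in $[-1,1]$. Poisson summation over $n\equiv l\overline m\,(k)$ gives
\[
|T_k|^2\ll\frac{\cL^3M'^2}k\sum_h|\Gamma(k,h)|,\qquad
\Gamma(k,h)=\sum_{(m,k)=1}a_{m+hk}\overline{a_m}\,e\Big(\frac{ul\overline m}k\Big).
\]
Here $m\overline m\equiv1\,(k)$, and the sum is over those $|h|\le M/k$ for which
there is an integer $u$, necessarily unique, with $|h\theta-u/k|\le1/M'$. Put
$s=k/(u,k)$.

If $s\le U^{20}$, then $\|hs\theta\|\le U^{20}/M'$. The number of integers
$|x|\le X$ with $\|x\theta\|\le\rho$ is $O((X/q+1)(q\rho+1))$. Since
$M/k\le Y/M'$ and $Y/M'\ge P$, there are $O(U^{60}Y/(PM'))$ such $h$, including
$h=0$. They contribute $O(\cL^3Y^2/U)$ to $|T_k|^2$.

For $0<|j|\le M$, let $\Gamma_j$ be the largest $|\Gamma(k,h)|$ with $kh=j$ and
$s>U^{20}$, or zero if there is no such pair. By Cauchy's inequality the sum of
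$|\Gamma(k,h)|$ over all pairs with $s>U^{20}$ is
$O(\cL^2M(\sum_j\Gamma_j)^{1/2})$. So the required bound follows from
\begin{equation}\label{Gam}
\sum_j\Gamma_j\ll\cL M^2U^{-1/32}.
\end{equation}

\bigskip

To prove \eqref{Gam}, discard the $O(\cL MU^{-1/2})$ integers $j$ which have
more than $U$ divisors or whose squarefull part exceeds $U$. What is left has
the form $\sum_{j,m}a_{m+j}\overline{a_m}\psi_j(m)$. Here $\psi_j$ is either
zero, or a unimodular constant times $e(ul\overline m/k)$, extended by zero to
$(m,k)>1$, for some divisor $k\sim K$ of $j$. By two applications of Cauchy's
inequality, the fourth power of this sum is
\[
\ll M^4\sum_{|j|,|j'|,|r|\le M}\Big|\sum_{m\in I}
\psi_j(m)\overline{\psi_{j'}(m)}\,\overline{\psi_{j-r}(m+r)}\,\psi_{j'-r}(m+r)\Big|,
\]
where $I=I(j,j',r)$ is an interval of length at most $M$, and the four indices
are nonzero. There are $O(M^3/U)$ triples for which $j$ has a common factor
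greater than $U$ with one of the other indices. It is enough to show that for
every other triple the inner sum is $O(MU^{-1/8})$.

We use the $q$-analogue of van der Corput's method, due to Heath-Brown and to
Graham and Ringrose (see \cite[Chapter 12]{IK}). Let $k,k',k'',k'''$ be the
moduli of the four factors. Averaging over the shifts $m\mapsto m+hk'$,
$h\le U$, and applying Cauchy's inequality removes the second factor, and
replaces each other factor $\psi$ by
$\partial_t\psi(m)=\psi(m+t)\overline{\psi(m)}$ for some $t=h_1k'$,
$1\le h_1\le U$. After three such steps we have
\[
\Big|\frac1M\sum_{m\in I}\cdots\Big|^8\ll\frac1U+\frac KM+
\max\Big|\frac1k\sum_{x\bmod k}
\partial_{t_1}\partial_{t_2}\partial_{t_3}\psi_j(x)\Big|,
\]
where $(t_1,t_2,t_3)=(h_1k',h_2k'',h_3k''')$ and $1\le h_i\le U$. In
particular $(t_i,k)\le U^2$.

The complete sum factors over the prime powers in $k$. Let $p\,\|\,k$ and
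$p\nmid6ut_1t_2t_3$. The polynomial $\prod_i(z^{t_i}-1)$ over $\mathbb F_p$
vanishes at $z=1$ to order $3<p$, so it is not divisible by $z^p-1$. Hence the
third difference of $1/x$ with steps $t_1,t_2,t_3$ has between one and eight
poles in $\mathbb F_p$, all simple. For a rational function with $n\ge1$ simple
poles and no others, Weil's bound for the exponential sum is
$(2n-2)\sqrt p+1$ (see \cite{MM}). So the factor at $p$ is at most $32\sqrt p$.
The product of these primes is at least $s/(6U^7)>U^{13}/6$. Estimating the
other factors trivially, we find that the maximum above is
$O(\tau(k)^5U^{-13/2})=O(1/U)$. This proves \eqref{Gam}. \qed

\bigskip

{\bf Proof of Proposition \ref{P2}:} We may suppose that $\delta\le1$. Call a
quantity \emph{small} if it is $O(\cL^C\delta^{\nu})$ for some absolute $C$ and
$\nu>0$. Write $k,l$ for $k_3,l_3$, and put $Y=N/k$, $g(m)=f(l+km)$ and
\begin{gather*}
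\Omega(a,b)=\sum_m g(m+a+b)\overline{g(m+a)}\,\overline{g(m+b)}g(m),\\
\cB(d_1,d_2)=\cB_{k,l}(d_1,d_2)=\frac{d_1d_2}{Y^3}
\sum_{d_1\mid a,\ d_2\mid b}\Omega(a,b).
\end{gather*}
The function $\Omega$ is symmetric, is supported on $|a|,|b|\le Y$, and satisfies
\begin{equation}\label{pos}
\sum_{d\mid b}\Omega(a,b)=\sum_{x\bmod d}
\Big|\sum_{m\equiv x\,(d)}g(m+a)\overline{g(m)}\Big|^2 .
\end{equation}
In particular $0\le\cB(d_1,d_2)\ll1$ for $d_1,d_2\le Y$.

\bigskip

Let $t=(k_1,k_2)$. The integer solutions of $n_1+n_2+n_3=N$,
$n_i\equiv l_i\,(k_i)$ are permuted by the translations
${\bf v}_1=(-kk_1,0,kk_1)$ and ${\bf v}_2=(0,-kk_2,kk_2)$. There are
$O(NYt/(k_1k_2))$ solutions in $[-3N,3N]^3$, and an orbit meeting $[1,N]^3$
contains at least $Y^2/(k_1k_2)$ of them. So $O(kt)$ orbits contribute to
$\mathcal R_{\bk}[f]$.

The sum over an orbit ${\bf n}+h_1{\bf v}_1+h_2{\bf v}_2$ is a bilinear form
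with matrix $Z=(g(m_0+k_1h_1+k_2h_2))_{h_1,h_2}$, evaluated at vectors of norms
$O(\cL(Y/k_i)^{1/2})$, $i=1,2$. We keep only the rows with $1\le n_1\le N$.
The operator norm satisfies
\[
\|Z\|^4\le\operatorname{tr}\big((ZZ^*)^2\big)\le\sum_{h_1}\sum_{k_1\mid a}
\Big|\sum_{m\equiv m_0+k_1h_1\,(k_2)}g(m+a)\overline{g(m)}\Big|^2 .
\]
The orbit and the row are determined by $n_1$ and the class of $m_0+k_1h_1$
modulo $k_2$, and each class occurs with $O(Nt/(k_1k_2))$ values of $n_1$. By
\eqref{pos}, the sum of $\|Z\|^4$ over the orbits is therefore
$O(NtY^3\cB(k_1,k_2)/(k_1k_2)^2)$. H\"older's inequality gives
\[
\mathcal R_{\bk}[f]\ll\frac{\cL^2N^2t}{kk_1k_2}\,\cB(k_1,k_2)^{1/4}.
\]
Consequently it suffices to show that
\[
\mathcal V=\sum_{k,k_1,k_2}\frac{\cB_{k,l}(k_1,k_2)}{kk_1k_2\,(k_1,k_2)}
\]
is small.

\bigskip

If $l$ depends on $k$ only, a divisor argument like that of \cite{Tol-3}
suffices. Separating $a=0$, and using \eqref{pos} and Cauchy's inequality for the
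other terms, we get
\[
\sum_{k_1\le H_1}\frac{\cB(k_1,k_2)}{k_1}\ll\frac{\sqrt N}Y+\cL^2\cB(1,k_2)^{1/2}.
\]
The same inequality applies to the sum over $k_2$, and
$\cB(1,1)=Y^{-3}\int_0^1|\widehat g|^4\ll\eta_k^2$. Hence $\mathcal V$ is small.

\bigskip

From now on $H_3\le N^{1/3-\varepsilon}$ and $l$ is arbitrary. We need three
lemmas. The first bounds the proportion of bad moduli for one residue class, with
enough strength to be summed over the classes. Its lattice argument is related to
those of Heath-Brown \cite{HB-2} and of Banks and Shparlinski \cite{BS}. Put
$\omega=\exp(-\sqrt{\cL})$, so that $\omega$ is small but $\omega\gtrsim1$.

\begin{lemma}\label{L1}
Let $Y\le N$, $D\ge1$ and $H=Y/D\ge N^\varepsilon$. Let $\Phi$ be a function on
the integers $|a|\le Y$ with $\int_0^1|\widehat\Phi|\lesssim1$, and put
\[
\sigma=\frac1Y\sum_a|\Phi(a)|^2,\qquad \Phi^*(d)=\frac1Y\sum_ac_d(a)\Phi(a).
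\]
The number $n$ of $d\sim D$ with $|\Phi^*(d)|\ge\omega$ satisfies
\begin{equation}\label{L1a}
n/D\lesssim D^{-1}+H^{-2}+\sigma H^{-1}.
\end{equation}
If $D\gg\sqrt Y$, then also
\begin{equation}\label{L1b}
n/D\lesssim Y^{-1/2}+\sigma H^{-1/4}.
\end{equation}
\end{lemma}

{\bf Proof:} Divide $\mathbb R/\mathbb Z$ into $\lceil Y\rceil$ equal half-open
cells, and give the cell $I$ the mass $m(I)=Y^{-1}\sup_I|\widehat\Phi|$. Apply
$\sup_I|F|\le|I|^{-1}\int_I|F|+\int_I|F'|$ and Bernstein's inequality to
$F=\widehat\Phi$ and $F=\widehat\Phi^2$. This gives $\sum m(I)\lesssim1$ and
$\sum m(I)^2\ll\sigma$. If $E_d$ is the set of cells containing a reduced
fraction with denominator $d$, then $|\Phi^*(d)|\le m(E_d)$. Deleting the cells
with $m(I)>C\sigma/\omega$ removes mass at most $\omega/2$. So we may assume that
$m(I)\lesssim\sigma$, and that $m(E_d)\gtrsim1$ for the $n\ge1$ moduli being
counted.

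By Cauchy's inequality, the sum of $m(E_d\cap E_{d'})$ over pairs of these moduli
is $\gtrsim n^2$. Hence there are $d$, a divisor $u$ of $d$, and $\gtrsim n$
moduli $d'$ with $(d,d')=u$ and $m(E_d\cap E_{d'})\gtrsim1$. Put $q=d/u$, and
let $\mathcal Y$ be the set of the numbers $y=d'/u$. They are coprime to $q$ and
distinct modulo $q$. We may assume that $q>1$, since otherwise $n\lesssim1$.
For a reduced class $c$ modulo $q$, let $w(c)$ be the total mass of the cells
containing a reduced fraction $c_1/d$ with $c_1\equiv c\,(q)$. If such a cell
belongs to $E_{d'}$, then $\|c_1d'/d\|\le2/H$. Thus, with
$\mathcal N_y=\{c:\|cy/q\|\le2/H\}$, we have
\begin{equation}\label{ww}
\sum_cw(c)\lesssim1,\qquad w(c)\lesssim u\sigma,\qquad
w(\mathcal N_y)\gtrsim1\quad(y\in\mathcal Y).
\end{equation}

Let $n(c,c')$ be the number of $y\in\mathcal Y$ with $c,c'\in\mathcal N_y$.
Then $\sum w(c)w(c')n(c,c')\gtrsim n$. So there are $y_0\in\mathcal Y$ and a set
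$\mathcal P\subset\mathcal N_{y_0}^2$, of $w\times w$-mass $\gtrsim1$, on which
$n(c,c')\gtrsim n$. Write $\langle x\rangle$ for the absolutely least residue
modulo $q$, and put $V=2q/H$. For $(c,c')\in\mathcal P$, the points
$(\langle cy\rangle,\langle c'y\rangle)$ include $\gtrsim n$ distinct points of
$[-V,V]^2$, and they belong to the lattice $c'x\equiv cx'\,(q)$ of determinant
$q$.

If for some pair the lattice points in this square are not collinear,
triangulation of their convex hull gives $n\lesssim1+V^2/q\ll1+D/H^2$.
Otherwise, for every pair they are multiples of a primitive integer vector
$(a,a')$ with $|a|,|a'|\lesssim V/n$. For given $c$, the integer $a$ divides
$\langle cy_0\rangle\ne0$, and $a,a'$ determine $c'$. So there are
$\lesssim V/n$ choices of $c'$, and \eqref{ww} gives $1\lesssim u\sigma V/n$.
This proves \eqref{L1a}.

\bigskip

For $H\ge Y^{1/4}$, the bound \eqref{L1b} follows from \eqref{L1a}. Let
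$H<Y^{1/4}$ and $F(x)=|\mathcal Y|^{-1}\sum_{y\in\mathcal Y}e(xy/q)$. We
majorize the condition $\|cy/q\|\le2/H$ by a multiple of the Fej\'er kernel of
order $\lfloor H/8\rfloor$. Its constant term is $O(1/H)$, so \eqref{ww} gives
\[
\frac1H\sum_{1\le h\le H}\sum_cw(c)|F(hc)|\gtrsim1 .
\]
This remains true after restricting to some value $t$ of $(h,q)$, and
necessarily $t\lesssim1$. Since $\sum_{x\bmod q}|F(x)|^2=q/|\mathcal Y|$,
Cauchy's inequality and orthogonality give
\[
n\lesssim\sum_{\chi\bmod q/t}|X(\chi)|^2\Big|\sum_cw(c)\chi(c)\Big|^2,
\qquad X(\chi)=\frac1H\sum_{h\le H/t}\chi(h).
\]
The characters with $|X(\chi)|^2\le H^{-1/4}$ contribute
$\lesssim H^{-1/4}qu\sigma$, by orthogonality and \eqref{ww}. Let $r\ll1$ be
the least positive integer with $H^r\ge q$. Orthogonality and the divisor bound
give $\sum_\chi|X(\chi)|^{2r}\lesssim1$. So the number of the other characters is
$\lesssim H^{r/4}\le(qH)^{1/4}\ll Y^{1/4}$. Therefore
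$n\lesssim\sigma DH^{-1/4}+Y^{1/4}$, which implies \eqref{L1b} because
$D>Y^{3/4}$. \qed

\bigskip

The second lemma controls the sum of $\sigma$ over the classes. For $k\mid r$
put
\[
R_{k,l}(r)=\frac kN\sum_{n\equiv l\,(k)}f(n+r)\overline{f(n)},\qquad
R^*_{k,l}(r)=\frac1N\sum_nc_k(n-l)f(n+r)\overline{f(n)} .
\]
Then
\begin{equation}\label{mob}
R_{k,l}(r)=\sum_{s\mid k}R^*_{s,l}(r),\qquad
R^*_{k,l}(r)=\sum_{s\mid k}\mu(k/s)R_{s,l}(r)\ll\tau(k).
\end{equation}

\begin{lemma}\label{L2}
Let $K\le N^{1/3}$, $X\ge1$ and $\sigma_{k,l}=(k/N)\sum_j|R^*_{k,l}(kj)|^4$.
The number of $k\sim K$ with $\sum_{l\bmod k}\sigma_{k,l}>X$ is
$\lesssim KX^{-1/2}$.
\end{lemma}

{\bf Proof:} Values $|R^*|<1/N$ may be ignored. By dyadic pigeonholing we keep
$V$ of the moduli in question, a proportion $\gtrsim1$ of them, for each of these
$S$ classes $l$, and for each of the $P=VS$ pairs $(k,l)$ a set of $J$ integers
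$j$, in such a way that
\begin{equation}\label{pig}
|R^*_{k,l}(kj)|\ge\rho,\qquad SJ\rho^4\gtrsim XN/K
\end{equation}
for some $\rho>0$. All sums below run over the retained indices. Choose
unimodular $z_{k,l,j}$ with $z_{k,l,j}R^*_{k,l}(kj)>0$. By Cauchy's inequality,
\begin{align}
(PJ\rho)^2N&\le\sum_n\Big|\sum_{k,l,j}z_{k,l,j}c_k(n-l)f(n+kj)\Big|^2\notag\\
&\le\sum_{k',l'}\sum_{|r|\le N}\sum_{m\le N}|c_{k'}(m-l')|
\Big|\sum_{k,l}c_k(m+r-l)W(r)\Big|,\label{TT}
\end{align}
where we have put $m=n+k'j'$ and
\[
W(r)=W_{k,l,k',l'}(r)=\sum_{kj-k'j'=r}z_{k,l,j}\overline{z_{k',l',j'}} .
\]

Fix $k',l',r$, and split the inner sum according to $t=(k,k')$. Only $t\mid r$
contributes. We majorize $|c_{k'}(m-l')|$ by the sum of the common divisors $s$
of $k'$ and $m-l'$. On the progression $m\equiv l'\,(s)$, the inner sum is a
trigonometric polynomial with frequencies $sb/k$, $(b,k)=1$. A given point
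modulo $1$ arises from at most $t\tau(t)$ pairs $b,k$, because it determines
$k/(k,s)$, and $(k,s)\mid t$. For each $k$ the squares of the moduli of the
coefficients have sum at most $k\sum_l|W(r)|^2$. Since $N/s\gg K^2$, Cauchy's
inequality and the dual form of the large sieve give
\[
s\sum_{\substack{m\le N\\ m\equiv l'\,(s)}}
\Big|\sum_{\substack{k,l\\ (k,k')=t}}c_k(m+r-l)W(r)\Big|
\lesssim N\Big(tK\sum_{k,l}|W(r)|^2\Big)^{1/2}.
\]
There are $O(N/t)$ values of $r$. So a further application of Cauchy's
inequality turns \eqref{TT} into
\[
(PJ\rho)^4\lesssim NKP\sum_{k,l,k',l'}\sum_r|W(r)|^2 .
\]

The last multiple sum is at most the number of solutions of
$k(j_1-j_2)=k'(j_1'-j_2')$ in retained indices. There are $P^2J^2$ solutions with
$j_1=j_2$. In the others, $k,l,j_1,j_2$ leave $\lesssim1$ choices for $k'$, and
then $l',j_1'$ determine $j_2'$. Their number is $\lesssim PSJ^3$. With
\eqref{pig} this gives
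\[
VXN/K\lesssim PJ\rho^4\lesssim NK(J^{-1}+V^{-1}).
\]
If $J\ge V$, we obtain $V\lesssim KX^{-1/2}$. If $J<V$, then $SJ\ll K^2$, so
\eqref{mob} and \eqref{pig} give $X\lesssim1$, and the assertion is trivial.
\qed

\bigskip

The third lemma concerns the quantity
\begin{equation}\label{Cdef}
\cC_{k,l}(d)=\cB_{k,l}(d,1)=\frac{kd}N\sum_{kd\mid r}|R_{k,l}(r)|^2
=\frac1{dY^3}\int_0^1\Big(\sum_{c\bmod d}
\Big|\widehat g\Big(\theta+\frac cd\Big)\Big|^2\Big)^2d\theta .
\end{equation}

\begin{lemma}\label{L3}
The sum
\begin{equation}\label{two}
\sum_{k\le H_3}\ \sum_{d\le N^{1-\varepsilon}/k}\frac1{kd}\max_l\cC_{k,l}(d)
\end{equation}
is small.
\end{lemma}

Since $\cC_{k,l}(d)\ll1$, Cauchy's inequality shows that any small part of
\eqref{two} remains small when a fixed power of $\tau(kd)$ is inserted.

\bigskip

{\bf Proof:} Consider first the terms with $k^2d\le N^{1-\varepsilon}$, and let
$\Sigma$ be their sum over $k\sim K$, $d\sim D$. For each pair $k,d$ choose the
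maximizing $l$, and then $\theta$ maximizing the integrand in \eqref{Cdef}. The
function
\[
v(x)=\frac dY\sum_{m\equiv x\,(d)}g(m)e(\theta m)
\]
has period $d$ and is $O(1)$. Its Fourier coefficients are the numbers
$Y^{-1}\widehat g(\theta+c/d)$, of modulus at most $\eta_k$. Define
$F_{k,d}(l+km)=v(m)e(-\theta m)$, and $F_{k,d}=0$ off this progression. By
\eqref{Cdef} and Parseval's identity,
\[
\cC_{k,l}(d)\ll\frac1d\sum_{x\bmod d}|v(x)|^2
=\frac kN\sum_nf(n)\overline{F_{k,d}(n)} .
\]
Hence
\begin{equation}\label{Sig}
\Sigma^2\ll\frac1{D^2}\sum_{k,d,k',d'}\frac{\Xi}{[k,k']},\qquad
\Xi=\frac{[k,k']}N\Big|\sum_{n\le N}F_{k,d}(n)\overline{F_{k',d'}(n)}\Big| .
\end{equation}

Put $k_0=[k,k']/k$, $\delta_k=\eta_k+\cL^{-B}$ and $H=\lceil1/\delta_k\rceil$.
Translation by $[k,k']d'$ multiplies $F_{k',d'}$ by a unimodular constant. We
average over the first $H$ multiples of this translation and apply Cauchy's
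inequality. The end terms cost $O(HDK^2/N)=O(\delta_k)$. On the common support,
$m=(n-l)/k$ runs through a progression with difference $k_0$ and more than $d$
terms, so each class modulo $d$ contains a proportion $O((k_0,d)/d)$ of its
values. It follows that
\[
\Xi\ll\delta_k+(k_0,d)^{1/2}\Big(\frac1H+\frac1H\sum_{1\le h<H}|\psi(hk_0d')|\Big)^{1/2},
\]
where $\psi(y)=d^{-1}\sum_{x\bmod d}v(x+y)\overline{v(x)}$. By Parseval's
identity the mean square of $\psi$ is $O(\eta_k^2)$. Since
$(hk_0,d)\le H(k_0,d)$, we get
\[
\frac1D\sum_{d'\sim D}|\psi(hk_0d')|\ll H^{1/2}(k_0,d)^{1/2}\eta_k .
\]
Thus $D^{-1}\sum_{d'}\Xi\ll(k_0,d)\delta_k^{1/4}$. The mean of $(k_0,d)$ over
$d\sim D$ is $O(\tau(k'))$, and \eqref{Sig} gives
\[
\Sigma^2\ll\sum_{k,k'\le H_3}\frac{\tau(k')\delta_k^{1/4}}{[k,k']}
\ll\cL^2\sum_{k\le H_3}\frac{\tau(k)^2\delta_k^{1/4}}k .
\]
This is small by H\"older's inequality. So the part of \eqref{two} with
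$k^2d\le N^{1-\varepsilon}$ is small.

\bigskip

We turn to the whole sum. For $s\le H_3$ put $\Phi_{s,l}(a)=|R^*_{s,l}(sa)|^2$,
and use the notation of Lemma~\ref{L1} with $Y=N/s$. For $k\mid s$ the function
$a\mapsto R_{k,l}(sa)$ is positive definite and $O(1)$, so its Fourier transform
has $L^1$ norm $O(1)$. This norm is submultiplicative, and \eqref{mob} gives
$\int_0^1|\widehat{\Phi_{s,l}}|\lesssim1$. The corresponding $\sigma$ is
$\sigma_{s,l}$. Put
\[
\cC^*_{s,l}(d)=\frac{sd}N\sum_{sd\mid r}|R^*_{s,l}(r)|^2
=\sum_{t\mid d}\Phi^*_{s,l}(t).
\]
By \eqref{mob},
\begin{equation}\label{CC}
\cC_{k,l}(d)\le\tau(k)\sum_{s\mid k}\cC^*_{s,l}(kd/s),\qquad
\cC^*_{s,l}(u)\le\tau(s)\sum_{k\mid s}\cC_{k,l}(su/k).
\end{equation}
The first inequality shows that \eqref{two} is
\[
\ll\cL^4\sum_{s\le H_3}\ \sum_{t\le N^{1-\varepsilon}/s}
\frac{\tau(st)^2}{st}\max_l|\Phi^*_{s,l}(t)| .
\]

For $t\le\sqrt Y$ we use $|\Phi^*_{s,l}(t)|\le\sum_{u\mid t}\cC^*_{s,l}(u)$ and
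the second inequality in \eqref{CC}. The resulting pairs $k$, $d=su/k$ satisfy
$kd\mid st$ and $k^2d\le s^2t\le N^{1-\varepsilon}$. Each receives total weight
$O(\cL^C\tau(kd)^4/(kd))$. So these terms are small by the first part of the
proof.

Let $t>\sqrt Y$. We always have $\Phi^*_{s,l}(t)\lesssim1$. By Lemma~\ref{L2},
the moduli $s$ with $\sum_l\sigma_{s,l}>N^{\varepsilon/8}$ therefore contribute
$\lesssim N^{-\varepsilon/16}$. For any other $s$, \eqref{L1b} shows that the
proportion of $t$ in a dyadic range with $\max_l|\Phi^*_{s,l}(t)|\ge\omega$ is
\[
\lesssim\sum_{l\bmod s}\big(Y^{-1/2}+N^{-\varepsilon/4}\sigma_{s,l}\big)
\ll N^{-\varepsilon/8}.
\]
The terms with a maximum below $\omega$ contribute $O(\cL^C\omega)$. The lemma
follows. \qed

\bigskip

We can now estimate $\mathcal V$. Define
\[
\cB^*(d_1,d_2)=\frac1{Y^3}\sum_{a,b}c_{d_1}(a)c_{d_2}(b)\Omega(a,b),
\]
so that $\cB(k_1,k_2)=\sum_{d_1\mid k_1,\,d_2\mid k_2}\cB^*(d_1,d_2)$. Then
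\begin{equation}\label{V}
\mathcal V\ll\cL^2\sum_{k\le H_3}\ \sum_{d_1,d_2\le\sqrt N}
\frac{\max_l|\cB^*(d_1,d_2)|}{kd_1d_2\,(d_1,d_2)} .
\end{equation}

Suppose first that $d_1d_2\le YN^{-\varepsilon}$. Let $Z_\theta$ be the matrix
with entries $\widehat g(\theta+c_1/s_1+c_2/s_2)$, where $c_i$ runs modulo
$s_i$. Orthogonality gives
\[
s_1s_2Y^3\cB(s_1,s_2)=\int_0^1\operatorname{tr}\big((Z_\theta Z_\theta^*)^2\big)\,d\theta
\le\int_0^1\big(\operatorname{tr}Z_\theta Z_\theta^*\big)^2d\theta .
\]
Each fraction $c/[s_1,s_2]$ occurs $(s_1,s_2)$ times among the
$c_1/s_1+c_2/s_2$. So \eqref{Cdef} gives
$\cB(s_1,s_2)\le(s_1,s_2)\,\cC_{k,l}([s_1,s_2])$, and by M\"obius inversion
\[
\frac{|\cB^*(d_1,d_2)|}{(d_1,d_2)}\le
\sum_{s_1\mid d_1,\ s_2\mid d_2}\cC_{k,l}([s_1,s_2]).
\]
Hence these terms of \eqref{V} are bounded by $O(\cL^4)$ times the sum
\eqref{two} with the weight $\tau(d)^2$. They are small by Lemma~\ref{L3}.

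\bigskip

Finally let $d_1d_2>YN^{-\varepsilon}$ and $d_i\sim D_i$, where by symmetry
$D_2\le D_1\le\sqrt N$. For fixed $k,l,d_2$ put
\[
\Phi(a)=\frac1{Y^2}\sum_bc_{d_2}(b)\Omega(a,b)
=\frac1{Y^2}\sumst_{c\bmod d_2}
\Big|\sum_mg(m+a)\overline{g(m)}\,e\Big(\frac{cm}{d_2}\Big)\Big|^2 .
\]
Then $\cB^*(d_1,d_2)=\Phi^*(d_1)$. For each $b$ the function
$a\mapsto\Omega(a,b)$ is positive definite and $O(Y)$, and
$\sum_{|b|\le Y}|c_{d_2}(b)|\ll\tau(d_2)Y$. Therefore
$\int_0^1|\widehat\Phi|\lesssim1$ and $0\le\Phi\lesssim1$. By the large sieve,
the mean of $\sigma\lesssim Y^{-1}\sum_a\Phi(a)$ over $d_2\sim D_2$ is
$\lesssim D_2^{-1}+D_2/Y$. So by \eqref{L1a} the proportion of pairs $d_1,d_2$
with $|\cB^*(d_1,d_2)|\ge\omega$ is
\[
\lesssim\frac1{D_1}+\frac{D_1^2}{Y^2}+\frac{D_1}Y\Big(\frac1{D_2}+\frac{D_2}Y\Big)
\ll\frac{N^{\varepsilon/2}}{Y^{1/2}}+\frac{N^{1+\varepsilon}}{Y^2}
\ll\frac{N^{-\varepsilon}}k .
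\]
Here we used $D_1D_2\gg YN^{-\varepsilon}$ and $k\le N^{1/3-\varepsilon}$.
Summing over the at most $k$ classes $l$, we see that
$\max_l|\cB^*(d_1,d_2)|<\omega$ outside a proportion
$\lesssim N^{-\varepsilon}$ of the pairs. Since always
$\cB^*(d_1,d_2)\lesssim1$, these terms of \eqref{V} are small as well. This
proves Proposition~\ref{P2}, and with it the Theorem. \qed

\end{document}
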